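\documentclass{article}
\usepackage{amsfonts,amssymb,amsmath}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}
\newcommand{\per}{\mathrm{per}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\CE}{\mathrm{CE}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\sint}{{\textstyle\int}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
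\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newenvironment{proof}{\noindent{\bf Proof. }}{\hfill$\Box$\vskip 1em}

\title{From Path Groups to Strict $n$-Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
The string Lie 2-algebra is equivalent to the Lie 2-algebra of a strict,
infinite-dimensional Lie 2-group. We show that this is an instance of a
strict form of Lie's third theorem. Every nonnegatively graded
$L_\infty$-algebra $L$ of finite type is equivalent to the Lie algebra of a
simplicial Fr\'echet Lie group, which is Banach if $L$ is
finite-dimensional. The group consists of paths of automorphisms of the
Chevalley--Eilenberg algebra of $L$, and Henriques' integration of $L$ is its
classifying space. We then determine which finite-dimensional Lie
$n$-algebras come from strict Lie $n$-groups: exactly those whose group of
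periods is discrete. In particular, all of them come from strict Lie
$(n+1)$-groups. We also compute the homotopy groups of the geometric
realizations. One example is a strict Banach Lie 6-group realizing the
fivebrane group.
\end{abstract}

\section{Introduction}

Lie's third theorem says that every finite-dimensional Lie algebra comes from
a Lie group. Higher gauge theory needs such a theorem for
$L_\infty$-algebras, and here one must decide what a higher group is. One
may allow the product to be defined and associative only up to coherent
homotopy. Or one may insist on a \emph{strict} structure, made of honest Lie
groups and homomorphisms: a crossed module, or more generally a simplicial
Lie group. Strict structures are the ones in which transition functions and
connections are most easily written down, but they are harder to construct.

The basic example is due to Baez, Crans, Schreiber and Stevenson
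\cite{BCSS}. For a simply-connected compact simple Lie group $G$ and an
integer $k$, they used the Kac--Moody extension of the loop group to build a
strict Fr\'echet Lie 2-group whose Lie 2-algebra is equivalent to the string
Lie 2-algebra $\g_k$. For $k=\pm1$ its geometric realization is the
3-connected cover of $G$. Other strict models followed \cite{NSW,LW1}, and
Ludewig and Waldorf \cite[Thm.~6.6]{LW2} have realized by crossed modules the
3-cocycles with integral periods that come from invariant symmetric forms on
a Lie algebra.

For weak groups there is a general theory. Henriques \cite{Hen} integrated
every $L_\infty$-algebra $L$ of finite type to a Kan simplicial Banach
manifold $\sint L$. Rogers and Wolfson \cite{RW} replaced $\sint L$ by a
finite-dimensional model, as Schommer-Pries \cite{SP} had done for the string
2-group. These simplicial manifolds play the role of classifying spaces, and
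do not come with a strict product. Kan's loop group supplies one, but it is
made of free groups rather than Lie groups.

So it is natural to ask how far the theorem of \cite{BCSS} extends. Which
$L_\infty$-algebras come from strict groups? Our first answer is that they
all do.

\begin{thm}\label{A}
Let $L$ be a nonnegatively graded $L_\infty$-algebra, finite-dimensional in
each degree. There is a simplicial Fr\'echet Lie group $\cG$ whose Lie
algebra is equivalent to $L$. If $L$ is finite-dimensional, $\cG$ is a
simplicial Banach Lie group. If $L$ is minimal, there is a principal
$\cG$-bundle $\cE\to\sint L$ with contractible total space.
\end{thm}

For a Lie $n$-algebra one would like a strict Lie $n$-group, meaning a
simplicial Lie group whose Moore complex has only $n$ terms. When $n=2$ this
is a crossed module. Let $G$ be the simply-connected Lie group with Lie
algebra $H_0(L)$. Henriques defined a homomorphism
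\[ \per\colon \pi_{n+1}(G)\to H_{n-1}(L), \]
and showed that the $n$-truncation of $\sint L$ is a manifold exactly when the
image $\Pi$ of this homomorphism is discrete \cite[Thm.~7.5]{Hen}. We prove
that the same condition suffices for a strict integration, and that no choice
of strict model can avoid it.

\begin{thm}\label{B}
Let $L$ be a finite-dimensional Lie $n$-algebra, $n\ge2$. The following are
equivalent:
\begin{enumerate}
\item the group of periods $\Pi$ is discrete;
\item $L$ is equivalent to the Lie algebra of a strict Banach Lie $n$-group;
\item $L$ is equivalent to the Lie algebra of a strict regular Fr\'echet Lie
$n$-group.
\end{enumerate}
\end{thm}

\noindent
A Lie $n$-algebra is also a Lie $(n+1)$-algebra, and as such its periods
vanish. Moreover, the even homotopy groups of $G$ are finite in positive
degrees. Hence:

\begin{cor}
Every finite-dimensional Lie $n$-algebra is equivalent to the Lie algebra of
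a strict Banach Lie $(n+1)$-group, and to that of a strict Banach Lie
$n$-group if $n$ is odd.
\end{cor}

\noindent
For example, take $\mathfrak{su}(2)\oplus\mathfrak{su}(2)$ with Jacobiator
$\nu_1+\sqrt2\,\nu_2$, where $\nu_1,\nu_2$ are the canonical 3-cocycles of the
two summands (compare \cite[Ex.~7.10]{Hen}). This Lie 2-algebra comes from a
strict Lie 3-group, but from no crossed module of regular Fr\'echet Lie
groups.

The topological theorem of \cite{BCSS} also generalizes.

\begin{thm}\label{C}
Suppose $\Pi$ is discrete. The strict Banach Lie $n$-group $\cH$ that we
construct has a homomorphism $|\cH|\to G$, where $|\cH|$ is its geometric
realization. The group $|\cH|$ is $n$-connected. The map
$\pi_j|\cH|\to\pi_jG$ is bijective for $j\ge n+2$ and injective for $j=n+1$,
and $\pi_{n+1}|\cH|\cong\ker(\per)$.
\end{thm}

\noindent
For $L=\g_k$ with $k\neq0$ this gives the string group. Next let $L$ be the
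fivebrane Lie 6-algebra \cite{SSS,FSS}, the central extension of
$\mathfrak{so}(d)$ by its canonical 3-cocycle and 7-cocycle, with $d\ge9$.
Then $\per$ embeds $\pi_7(\Spin(d))=\Z$ in $\R$, so $\cH$ is a strict Banach
Lie 6-group realizing the 7-connected cover of $\Spin(d)$. Weak models of
this group were given in \cite{FSS,Wol}. We know of no earlier model by a
simplicial Lie group with this Lie algebra. In Section \ref{crossed} we show
that one cannot make it stricter still, by asking for a crossed complex.

The construction rests on a classical observation. For a pointed space $X$
there is an evaluation fibration $\Aut_*(X)\to\Aut(X)\to X$. So the loop
space of $X$ is modelled by paths of automorphisms that start at the identity
and end at an automorphism fixing the basepoint. Unlike loops in $X$, such
paths can be multiplied pointwise. We take $X$ to be the graded manifold
whose functions are the Chevalley--Eilenberg algebra of $L$. Its
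automorphisms are polynomial, so their paths are governed by linear
differential equations. In particular, no group cocycle has to be found.

The infinitesimal version of this observation is known. Chuang and Lazarev
\cite{CL} showed that an $L_\infty$-algebra is the homotopy fiber of the
inclusion of its basepoint-preserving derivations into all its derivations;
see also Voronov \cite{Vor} and Bandiera \cite{Ban}. Closed forms of total
degree zero with values in a dg Lie algebra were studied, and in some cases
integrated to groups, by Alekseev and \v Severa \cite{AS}. Our product of
paths extends the one used by Duistermaat and Kolk \cite{DK} to prove the
classical third theorem, and our induction on degrees follows Henriques. What
is new is the group $\cG$ and the three theorems above.

\section{Review of $L_\infty$-Algebras and Simplicial Lie Groups}

\subsection{$L_\infty$-algebras}

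An {\bf $L_\infty$-algebra of finite type} is a graded real vector space
$L=\bigoplus_{j\ge0}L_j$, with each $L_j$ finite-dimensional, together with a
differential $Q$ on the free graded-commutative algebra
\[ C=\Sym(W),\qquad W^j=L_{j-1}^* , \]
such that $Qw$ has no constant term for $w\in W$. It is a {\bf Lie
$n$-algebra} if $L_j=0$ for $j\ge n$. It is {\bf minimal} if each $Qw$ is a
sum of products of at least two generators. By homotopy transfer, every $L$
is equivalent to a minimal $L_\infty$-algebra on its homology. \emph{From now
on $L$ is minimal.}

Then $\g=L_0$ is a Lie algebra, and $G$ denotes its simply-connected Lie
group. The subalgebra $C^{(\ell)}=\Sym(W^{\le\ell})$ is preserved by $Q$. It
corresponds to the quotient $L^{(\ell)}=L/L_{\ge\ell}$, so $L^{(1)}=\g$. A
superscript $(\ell)$ on any construction means that it is applied to
$L^{(\ell)}$. Lower degree $j$ is the same as upper degree $-j$.

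\begin{defn}
A Fr\'echet dg Lie algebra $\fn$ is {\bf equivalent} to $L$ if there is an
$L_\infty$-morphism $f\colon\fn\to L$ with continuous components whose linear
term $f_1$ is a homotopy equivalence of complexes, with continuous inverse
and homotopies.
\end{defn}

\noindent
Homotopy transfer then gives an $L_\infty$-morphism back, and for Lie
2-algebras we recover the notion used in \cite{BCSS}, with all maps
continuous. In this situation the cycles $\fz_j$ and boundaries $\fb_j$ of
$\fn$ are closed complemented subspaces, and $f_1$ identifies $\fz_j/\fb_j$
with $L_j$.

\subsection{Simplicial Lie Groups}

The {\bf Moore complex} of a simplicial group $\cH$ consists of the groups
$N_m=\bigcap_{i>0}\ker d_i\subseteq\cH_m$, with $\partial=d_0$. Its homology
groups are the homotopy groups $\pi_m\cH$ of the underlying simplicial set
\cite{May}.

\begin{defn}
A {\bf strict Lie $n$-group} is a simplicial Lie group with $N_m=1$ for all
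$m\ge n$. It is Banach, or regular Fr\'echet, if each $\cH_m$ is.
\end{defn}

\noindent
These are the smooth versions of crossed modules for $n=2$, of 2-crossed
modules for $n=3$, and of truncated hypercrossed complexes in general
\cite{CC}. {\bf Regular} is meant in Milnor's sense \cite{Mil}: the equation
$g^{-1}\dot g=a(t)$, $g(0)=1$ has a solution for each smooth curve $a$ in the
Lie algebra, depending smoothly on $a$. Banach Lie groups are regular.

The Lie algebras $\fh_m$ of the groups $\cH_m$ form a simplicial Lie algebra.
Its Moore complex $\fn$ is canonically the quotient of $\fh$ by the
degenerate elements. It is a dg Lie algebra under Quillen's {\bf shuffle
bracket} \cite{Q}, which is the Eilenberg--Zilber shuffle map followed by the
bracket of $\fh$. We call $\fn$ {\bf the Lie algebra of $\cH$}.

We use two facts about Banach Lie groups \cite{GN}. The kernel of a
homomorphism is a Lie subgroup, whose Lie algebra is the kernel of the
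derivative. The quotient by a normal Lie subgroup is a Banach Lie group,
whose Lie algebra is the quotient Lie algebra.

\subsection{The Space $\sint L$ and its Periods}

Fix $r\ge1$. Following \cite{Hen}, let $\Omega_m$ be the Banach algebra of
differential forms $\alpha$ on $\Delta^m$ such that $\alpha$ and $d\alpha$ are
of class $C^r$. Let $\Omega^j_{m,\cl}$ be the space of closed $j$-forms.

\begin{lem}\label{forms}
\begin{enumerate}
\item For $j\ge1$ there is a bounded linear map
$\kappa\colon\Omega^j_{m,\cl}\to\Omega^{j-1}_m$ with $d\kappa z=z$.
\item The Moore complex of $\Omega^j_\bullet$ has a bounded contraction.
\item Integration over $\Delta^j$ is a bounded homotopy equivalence from the
Moore complex of $\Omega^j_{\bullet,\cl}$ to $\R$, placed in degree $j$.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), use the homotopy operator of the Poincar\'e lemma. For (2), a Moore
cycle $\alpha$ on $\Delta^m$ pulls back to zero on every face. Let $p$ be the
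projection of $\Delta^{m+1}$ from its zeroth vertex to the opposite face. Let
$\chi$ be a smooth function equal to $1$ on that face and to $0$ near that
vertex. Then $e(\alpha)=\chi\,p^*\alpha$ lies in the Moore complex and
$\partial e(\alpha)=\alpha$. So $e(1-e\partial)$ is a contraction.

For (3), the sequence
$0\to\Omega^j_{\bullet,\cl}\to\Omega^j_\bullet\to\Omega^{j+1}_{\bullet,\cl}\to0$
is split in each degree by (1), and so is the sequence of Moore complexes. By
(2) and induction, the Moore complex of $\Omega^j_{\bullet,\cl}$ is homotopy
equivalent to $\R$ in degree $j$. Integration is a chain map by Stokes'
theorem, and it is nonzero on the cycle given by a volume form.
\end{proof}

Henriques' integration $X=\sint L$ is given by
\[ X_m=\Hom_{\rm dga}(C,\Omega_m) . \]
We call its elements {\bf flat $L$-valued forms}. The following facts are
from \cite[\S\S5--6]{Hen}. The object $X$ is a reduced Kan simplicial Banach
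manifold. The map $\gamma\mapsto\gamma^{-1}d\gamma$ identifies $X^{(1)}_m$
with $G\backslash C^{r+1}(\Delta^m,G)$, so $\pi_jX^{(1)}=\pi_jG$ for $j\ge2$.
The map $X\to X^{(1)}$ is a Kan fibration, and its fiber $X'$ has
$\pi_jX'=L_{j-1}$ for $j\ge2$. If $L$ is a Lie $n$-algebra with $n\ge2$, a
closed $L_{n-1}$-valued $n$-form on a sphere represents its integral in
$\pi_nX'$.

\begin{defn}
For a Lie $n$-algebra $L$ with $n\ge2$, the {\bf period map} $\per$ is the
connecting homomorphism in the exact sequence
\begin{equation}\label{les}
\pi_{n+1}X\longrightarrow\pi_{n+1}G\stackrel{\per}{\longrightarrow}
L_{n-1}\longrightarrow\pi_nX .
\end{equation}
Its image $\Pi$ is the {\bf group of periods}.
\end{defn}

\noindent
The period map is natural for $L_\infty$-morphisms. If $L$ is the central
extension of $\g$ by an $(n+1)$-cocycle $\mu$, Stokes' theorem gives
$\per[\sigma]=\pm\int\sigma^*\mu$, with $\mu$ regarded as a left-invariant
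form on $G$.

\section{The Simplicial Lie Group $\cG$}

We first build a group $\cE$ of paths of automorphisms, which acts on $X$.
The group $\cG$ will be the stabilizer of the basepoint.

\subsection{Constructing $\cE$}

Give $\Omega_m\otimes C$ the differential $D=d+Q$. Each of its graded pieces
is a Banach space. Let $\eps\colon\Omega_m\otimes C\to\Omega_m$ be the
augmentation, which kills $W$. We extend each $x\in X_m$ to an
$\Omega_m$-linear map on $\Omega_m\otimes C$; then $\eps$ is the basepoint of
$X_m$.

Let $\fa(m)$ be the dg Lie algebra of $\Omega_m$-linear graded derivations of
$\Omega_m\otimes C$, with differential $[D,\cdot\,]$. Restricting to
generators gives
\[ \fa(m)^i=\prod_{j\ge1}\Hom\big(W^j,(\Omega_m\otimes C)^{i+j}\big). \]
This is a Fr\'echet space, and a Banach space if $\dim L<\infty$. With
$I=[0,1]$, define
\[ \cE_m=C^0\big(I,\fa(m)^{-1}\big). \]
For $\eta\in\cE_m$, let $\phi^\eta_t$ be the solution of
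\begin{equation}\label{flow}
\dot\phi_t=\phi_t\circ[D,\eta_t],\qquad \phi_0=1 .
\end{equation}
On each graded piece this is a linear equation with bounded coefficients, so
it has a unique solution, given by a convergent series of iterated integrals.
Each $[D,\eta_t]$ is an $\Omega_m$-linear derivation of degree zero commuting
with $D$. Hence $\phi^\eta_t$ is an $\Omega_m$-linear automorphism of the dg
algebra $\Omega_m\otimes C$.

\begin{prop}\label{E}
The product
\[ (\eta*\zeta)_t=(\phi^\zeta_t)^{-1}\,\eta_t\,\phi^\zeta_t+\zeta_t \]
makes $\cE$ a simplicial Fr\'echet Lie group. It is the inverse limit of the
simplicial Banach Lie groups $\cE^{(\ell)}$, and it is contractible as a
simplicial set. It acts on $X$ on the right by
$x\cdot\eta=x\circ\phi^\eta_1$. The Lie bracket of $\cE_m$ is
\begin{equation}\label{bracket}
(\eta,\zeta)\mapsto[\eta,\xi^\zeta]+[\xi^\eta,\zeta],
\qquad\text{where }\ \xi^\eta_t=\int_0^t[D,\eta_s]\,ds .
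\end{equation}
\end{prop}

\begin{proof}
Since $\phi^\zeta$ commutes with $D$, the product $\phi^\eta\phi^\zeta$ solves
(\ref{flow}) for $\eta*\zeta$. Thus
$\phi^{\eta*\zeta}=\phi^\eta\phi^\zeta$. This gives associativity and the
action. The unit is $0$, and the inverse of $\eta$ is
$-\phi^\eta\eta(\phi^\eta)^{-1}$.

Both $\eta_t$ and $D$ preserve $\Omega_m\otimes C^{(\ell)}$, so restriction
gives homomorphisms $\cE\to\cE^{(\ell)}$ with inverse limit $\cE$. On the
Banach space $\cE_m^{(\ell)}$ the group operations are analytic. The term of
$\eta*\zeta$ bilinear in $\eta$ and $\zeta$ is $[\eta,\xi^\zeta]$, and
antisymmetrizing it gives (\ref{bracket}).

The face and degeneracy maps are induced by those of $\Omega_\bullet$. They
are homomorphisms, and they are also linear. As a simplicial vector space,
$\cE$ is a product of spaces $C^0(I,\Omega^j_\bullet)$. So by Lemma
\ref{forms} its linear Moore complex has a continuous contraction, and $\cE$
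is contractible.
\end{proof}

\subsection{Constructing $\cG$}

Define
\[ \cG_m=\{\eta\in\cE_m:\ \eps\circ\phi^\eta_1=\eps\} . \]
To describe its Lie algebra, set
\[ \lambda(\eta)=\int_0^1\eps\circ\eta_t|_W\,dt\ \in\
\bigoplus_j\Omega_m^j\otimes L_j . \]
For $\beta\in\bigoplus_j\Omega^j_m\otimes L_j$, let
$\langle\beta\rangle\in\cE_m$ be the constant path at the derivation that
sends $w\in W$ to the form $w(\beta)$. Then
$\lambda\langle\beta\rangle=\beta$. By minimality, $\eps\eta_tQw=0$ for
$w\in W$, so
\begin{equation}\label{dlambda}
\eps\circ\xi_1^\eta|_W=d\lambda(\eta).
\end{equation}

\begin{prop}\label{G}
Each $\cG_m$ is a contractible Fr\'echet Lie group, Banach if
$\dim L<\infty$, with Lie algebra
\[ \fh_m=\{\eta\in\cE_m:\ d\lambda(\eta)=0\}. \]
These groups form a simplicial Lie group. The map $\cE_m\to X_m$,
$\eta\mapsto\eps\cdot\eta$, is a smooth principal $\cG_m$-bundle.
\end{prop}

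\begin{proof}
Fix $m$. We show by induction on $\ell$ that $\cG^{(\ell)}_m$ is a
contractible split submanifold of $\cE^{(\ell)}_m$, and that
$\cE^{(\ell)}_m\to X^{(\ell)}_m$ is onto and has smooth local sections.

\emph{The case $\ell=1$.} Here $\fa(m)^{-1}=\Omega^0_m\otimes\g$ is the Lie
algebra of $M=C^{r+1}(\Delta^m,G)$. Solve $\gamma^{-1}\dot\gamma=\eta$ in $M$
with $\gamma_0=1$. If $c\in W^1\otimes\g$ is the tautological element, then
$[D,\eta]c=d\eta+[c,\eta]$, so
\[ \phi^\eta_t(c)=\Ad_{\gamma_t}^{-1}c+\gamma_t^{-1}d\gamma_t . \]
Thus $\cE^{(1)}_m$ is the group of $C^1$ paths in $M$ starting at $1$, and
$\eps\cdot\eta=\gamma_1^{-1}d\gamma_1$. The subgroup $\cG_m^{(1)}$ consists of
the paths ending in $G\subseteq M$.

We have $M=M_*\rtimes G$, where $M_*\cong X_m^{(1)}$ is the group of maps
sending the zeroth vertex to $1$. Shrinking the simplex contracts $M_*$
through endomorphisms. So $\cG^{(1)}_m$, the semidirect product of the based
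loop group of $M_*$ and the based path group of $G$, is contractible. The
other claims hold because evaluation at $t=1$ is a surjective submersion onto
$M$.

\emph{The inductive step.} Let $\ell\ge2$, and let $A_\ell$ be the kernel of
$\cE_m^{(\ell)}\to\cE_m^{(\ell-1)}$. It consists of the paths of derivations
that vanish on $W^{<\ell}$. We have
$QW^\ell\subseteq C^{(\ell-1)}+W^1W^\ell$. So for $\zeta\in A_\ell$, the
derivation $[D,\zeta_t]$ kills $\Omega_m\otimes C^{(\ell-1)}$ and maps
$W^\ell$ into it. Hence $\phi^\zeta_t$ fixes that subalgebra and sends
$w\in W^\ell$ to $w+\xi^\zeta_t(w)$. It follows that the product on $A_\ell$
is addition.

An element of $X^{(\ell)}_m$ vanishing on $W^{<\ell}$ is the same as a form
$z\in\Omega^\ell_{m,\cl}\otimes L_{\ell-1}$. By (\ref{dlambda}), $A_\ell$ acts
on these elements by
\begin{equation}\label{translate}
z\cdot\zeta=z+d\lambda(\zeta).
\end{equation}
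So the stabilizer of $\eps$ in $A_\ell$ is the closed subspace
$A_\ell'=\ker(d\lambda|_{A_\ell})$. The elements $\langle\kappa z\rangle$ form
a closed complement to it.

For $g\in\cE^{(\ell-1)}_m$ let $\tilde g$ be its extension by zero on
$W^\ell$. Then $(g,\zeta)\mapsto\tilde g*\zeta$ is a diffeomorphism
$\cE_m^{(\ell-1)}\times A_\ell\to\cE^{(\ell)}_m$. If $g\in\cG_m^{(\ell-1)}$,
then $\eps\cdot\tilde g$ is a closed form $z(g)$ depending smoothly on $g$. By
(\ref{translate}),
\[ \cG^{(\ell)}_m=\big\{\tilde g*\zeta:\ g\in\cG_m^{(\ell-1)},\
\zeta\in A'_\ell-\langle\kappa z(g)\rangle\big\}
\ \cong\ \cG^{(\ell-1)}_m\times A'_\ell . \]
This is a contractible split submanifold.

Next, suppose $x\in X_m^{(\ell)}$ lies over
$\eps\cdot g\in X_m^{(\ell-1)}$. Then $x\cdot\tilde g^{-1}$ is a closed form
$z$, and $x=\eps\cdot(\langle\kappa z\rangle*\tilde g)$. So a local section
over an open set $U\subseteq X^{(\ell-1)}_m$ lifts to one over the whole
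preimage of $U$. This completes the induction.

\emph{The limit.} We obtain
$\cG_m\cong\cG^{(1)}_m\times\prod_{\ell\ge2}A'_\ell$, a contractible Fr\'echet
manifold. A map into it is smooth exactly when it is smooth as a map into
$\cE_m$. So the group operations and simplicial operators are smooth. The
local sections also pass to the limit, which gives the principal bundle.

Finally, the derivative of $\eta\mapsto\eps\phi_1^\eta|_W$ at $0$ is
$d\lambda$, by (\ref{dlambda}). So the Lie algebra of $\cG_m$ lies in $\fh_m$.
Conversely, the one-parameter subgroup generated by $\eta\in\fh_m$ acts
through $\exp(s\xi^\eta_1)$, which fixes $\eps$.
\end{proof}

Since $\cE$ is contractible, the principal fibration $\cG\to\cE\to X$ gives
isomorphisms
\begin{equation}\label{shift}
\pi_jX\cong\pi_{j-1}\cG ,
\end{equation}
compatible with the projection $L\to\g$.

\section{The Equivalence Between the Lie Algebra of $\cG$ and $L$}

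The following result, together with Propositions \ref{E} and \ref{G}, gives
Theorem \ref{A}.

\begin{thm}\label{equiv}
The Lie algebra $\fn$ of $\cG$ is equivalent to $L$.
\end{thm}

We divide the proof into three lemmas. The first deals with the underlying
complexes.

\begin{lem}\label{linear}
The map $\fn\to L$ sending $\eta\in\fn_m$ to $\int_{\Delta^m}\lambda(\eta)\in
L_m$ is a continuous homotopy equivalence.
\end{lem}

\begin{proof}
The operator $\eta\mapsto\langle\lambda(\eta)\rangle$ is a continuous
simplicial projection on the simplicial vector space $\cE$. It splits $\fh$ as
\[ \fh_\bullet\cong\ker\lambda\ \oplus\
\bigoplus_j\Omega^j_{\bullet,\cl}\otimes L_j . \]
The first summand is a retract of $\cE$, so its Moore complex has a continuous
contraction. Apply Lemma \ref{forms}(3) to the second.
\end{proof}

To extend this map to an $L_\infty$-morphism, we pass through the homotopy
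fiber of \cite{CL}. Let $\fk(m)$ be the dg Lie algebra of forms
$\xi_t+dt\,\eta_t$ on $I$ with values in $\fa(m)$ such that $\xi$ is $C^1$,
$\eta$ is continuous, and
\[ \xi_0=0,\qquad \eps\circ\xi_1=0 . \]
The bracket is pointwise, and the differential sends $\xi+dt\,\eta$ to
$[D,\xi]+dt\,(\dot\xi-[D,\eta])$. Put $\fk=\fk(0)$.

By (\ref{bracket}) and (\ref{dlambda}), the map
$\eta\mapsto\xi^\eta+dt\,\eta$ identifies $\fh_m$ with the Lie algebra of
cycles of degree zero in $\fk(m)$. We may thus regard elements of $\fh_m$ as
closed $\fk$-valued forms on $\Delta^m$ of total degree zero.

\begin{lem}\label{fubini}
The formula $\rho(p)=(-1)^{m(m-1)/2}\int_{\Delta^m}p$, for $p\in\fn_m$, defines
a continuous homomorphism of dg Lie algebras $\rho\colon\fn\to\fk$.
\end{lem}

\begin{proof}
Define $\rho$ on all of $\fh_m$ by the same formula. A degenerate element is
pulled back from a smaller simplex, so $\rho$ kills it. Since $p$ is closed,
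Stokes' theorem shows that $\int_{\partial\Delta^m}p$ is $(-1)^{m-1}$ times the
differential of $\int_{\Delta^m}p$. So $\rho$ is a chain map.

Let $p\in\fn_a$ and $p'\in\fn_b$. The terms of their shuffle bracket are the
restrictions of $[\mathrm{pr}_1^*p,\mathrm{pr}_2^*p']$ to the top-dimensional
simplices of $\Delta^a\times\Delta^b$, and the shuffle signs record
orientations. By Fubini's theorem, the integral of the shuffle bracket is
$(-1)^{ab}[\int p,\int p']$. The sign in $\rho$ absorbs the factor
$(-1)^{ab}$.
\end{proof}

\begin{lem}\label{holonomy}
There is an $L_\infty$-morphism $\fk\to L$ with continuous components whose
linear term, up to a sign in each degree, is
$\xi+dt\,\eta\mapsto\int_0^1\eps\eta_t|_W\,dt$.
\end{lem}

\begin{proof}
The Chevalley--Eilenberg coalgebra of $\fk$ is the union of its
finite-dimensional dg subcoalgebras. So it suffices to turn Maurer--Cartan
elements of $\mathfrak m\otimes\fk$ into augmented dg algebra maps
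$C\to\R\oplus\mathfrak m$, naturally in the finite-dimensional nilpotent
commutative dg algebra $\mathfrak m$.

Write $D$ for the differential of $(\R\oplus\mathfrak m)\otimes C$. Given a
Maurer--Cartan element $\xi+dt\,\eta$, put $D_t=D+\xi_t$. The $dt$-component
of the Maurer--Cartan equation says that $\dot D_t=[D_t,\eta_t]$. Let $U_t$
solve $\dot U_t=U_t\eta_t$ with $U_0=1$. It is an algebra automorphism, given
by a finite sum of iterated integrals. The derivative of $U_tD_tU_t^{-1}$
vanishes and $D_0=D$, so $U_1^{-1}D=D_1U_1^{-1}$. Also $\eps D_1=d\eps$, since
$\eps\xi_1=0$. Therefore
\[ x=\eps\circ U_1^{-1}|_C \]
satisfies $xQ=dx$. This is the desired map.

The components of the resulting morphism are the graded symmetrizations of the
iterated integrals of $\eps\,\eta_{t_1}\cdots\eta_{t_k}|_W$. They are
continuous, and the linear one is as stated.
\end{proof}

The composite of the morphisms in Lemmas \ref{fubini} and \ref{holonomy} has
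as its linear term the map in Lemma \ref{linear}, up to a sign in each degree.
This proves Theorem \ref{equiv}.

\section{The Lie $n$-Group $\cH$}

In this section $L$ is a finite-dimensional Lie $n$-algebra with $n\ge2$, and
$V=L_{n-1}$. We assume that $\Pi\subseteq V$ is discrete.

\subsection{Constructing $\cH$}

Let $N_m$ be the Moore complex of $\cG$. Let $Z\subseteq N_{n-1}$ be the group
of cycles and $B=\partial N_n$ the group of boundaries. The group $B$ is
normal in $\cG_{n-1}$, since
$g(\partial u)g^{-1}=\partial(s_0g\cdot u\cdot s_0g^{-1})$.

\begin{lem}\label{closed}
$B$ is a Lie subgroup of $\cG_{n-1}$, with Lie algebra $\fb_{n-1}$.
\end{lem}

\begin{proof}
The group $Z$ is the kernel of a homomorphism, so it is a Lie subgroup with
Lie algebra $\fz_{n-1}$. Let $\omega$ be the constant volume form of integral
$1$ on $\Delta^{n-1}$. For $v\in V$, the element $\langle\omega v\rangle$ lies
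in $Z$. It also lies in the additive group $A_n$, so it is its own
exponential. By Lemma \ref{linear},
$\fz_{n-1}=\fb_{n-1}\oplus\langle\omega V\rangle$. Hence
\[ (b,v)\mapsto\exp(b)*\langle\omega v\rangle,
\qquad b\in\fb_{n-1},\ v\in V, \]
is a chart for $Z$ near the identity. The first factor always lies in $B$.

We claim that $\langle\omega v\rangle\in B$ if and only if $v\in\Pi$. Choose
an $(n-1)$-form $\beta$ on $\Delta^n$ that restricts to $\omega$ on the zeroth
face and to $0$ on the others. By (\ref{translate}), the element
$\langle\beta v\rangle\in\cE_n$ maps to $d\beta\,v\in X_n$, which represents
the image of $v$ in $\pi_nX$. The zeroth face of $\langle\beta v\rangle$ is
$\langle\omega v\rangle$, and its other faces are trivial. So the isomorphism
(\ref{shift}) sends the image of $v$ to the class of
$\langle\omega v\rangle$ in $\pi_{n-1}\cG=Z/B$. The claim now follows from
(\ref{les}).

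Since $\Pi$ is discrete, $B$ is given in a small enough chart by the equation
$v=0$.
\end{proof}

Define a simplicial normal subgroup of $\cG$ by
\[ \cK_m=\{g\in\cG_m:\ \alpha^*g\in B\ \text{ for all }\
\alpha\colon[n-1]\to[m]\}, \]
and put $\cH=\cG/\cK$.

\begin{prop}\label{H}
$\cH$ is a strict Banach Lie $n$-group whose Lie algebra is equivalent to
$L$.
\end{prop}

\begin{proof}
By Lemma \ref{closed}, $\cG_{n-1}/B$ is a Banach Lie group. The group $\cK_m$
is the kernel of a homomorphism from $\cG_m$ to a finite product of copies of
$\cG_{n-1}/B$. So it is a Lie subgroup, and $\cH_m$ is a Banach Lie group.

All faces of an element of $B$ are trivial. It follows that $\cK_m=1$ for
$m<n-1$, that $\cK_{n-1}=B$, and that $N_m\subseteq\cK_m$ for $m\ge n$.
Passing to Moore complexes is exact, so the Moore complex of $\cH$ is
\[ 1\to N_{n-1}/B\to N_{n-2}\to\cdots\to N_0 . \]
In the same way, the Lie algebra of $\cH$ is the quotient of $\fn$ by the
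ideal
\begin{equation}\label{ideal}
\cdots\to\fn_{n+1}\to\fn_n\to\fb_{n-1},
\end{equation}
which is the Lie algebra of $\cK$. This ideal is complemented and has a
continuous contraction, because $L_j=0$ for $j\ge n$.

The $k$th component $f_k$ of the equivalence $f\colon\fn\to L$ raises the
lower degree by $k-1$, and $f_1$ kills boundaries. So every $f_k$ vanishes
when one argument lies in (\ref{ideal}). Hence $f$ descends to an equivalence
on the quotient.
\end{proof}

This proves that (1) implies (2) in Theorem \ref{B}. Clearly (2) implies (3).

\subsection{The Topology of $|\cH|$}

For a simplicial topological group $\cK$, let $S\cK$ be the simplicial group
with $(S\cK)_m=C^0(\Delta^m,\cK_m)$. It is the diagonal of the levelwise
singular complex. The degeneracy maps of a simplicial Banach Lie group are
closed cofibrations, so in that case $S\cK$ has the weak homotopy type of
$|\cK|$ \cite[App.~A]{Seg}. Regard $\cK$ itself as the subgroup of constant
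maps in $S\cK$.

\begin{lem}\label{acyclic}
If the Lie algebra of a simplicial Banach Lie group $\cK$ has a continuous
contraction, then $\cK\to S\cK$ is a weak equivalence of simplicial sets.
\end{lem}

\begin{proof}
It suffices to show that $\cK_\bullet\to C^0(\Delta^p,\cK_\bullet)$ is a weak
equivalence for each $p$. Evaluation at a vertex is a retraction of this map.
Its kernel has as Moore complex the groups of based maps from $\Delta^p$ to
the Moore groups of $\cK$.

By hypothesis, each boundary map from a Moore group of $\cK$ to the next group
of cycles has a split surjective derivative. So it is a principal bundle over
an open subgroup, and based maps from $\Delta^p$ lift through it. Hence the
kernel is acyclic.
\end{proof}

\noindent{\bf Proof of Theorem \ref{C}.}
Taking endpoints of paths gives a homomorphism from $\cG^{(1)}$ to the
constant simplicial group $G$. Call its kernel $\cK^{(1)}$. Since
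$\cK_0=1$, the composite $\cG\to\cG^{(1)}\to G$ kills $\cK$. We obtain a
homomorphism $\cH\to G$ and a map of extensions
\[
\begin{array}{ccccc}
\cK&\longrightarrow&\cG&\longrightarrow&\cH\\
\downarrow&&\downarrow&&\downarrow\\
\cK^{(1)}&\longrightarrow&\cG^{(1)}&\longrightarrow&G .
\end{array}
\]
In each simplicial degree the rows are principal bundles, because the Lie
algebras of the kernels are complemented, by the Dold--Kan decomposition. So
the rows stay exact when we apply $S$.

The groups $\cG_m$ and $\cG^{(1)}_m$ are contractible, so $S\cG$ and
$S\cG^{(1)}$ are contractible. Lemma \ref{acyclic} applies to $\cK$ by
(\ref{ideal}), and to $\cK^{(1)}$ by Theorem \ref{equiv} for $\g$. Therefore
$|\cH|$ is connected, and for $j\ge1$ the map $\pi_j|\cH|\to\pi_jG$ is
isomorphic to the map $\pi_{j-1}\cK\to\pi_{j-1}\cK^{(1)}$ of simplicial
homotopy groups.

The Moore complex of $\cK$ shows that $\pi_{j-1}\cK=0$ for $j\le n$. For
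$j>n$, our map is $\pi_{j-1}\cG\to\pi_{j-1}\cG^{(1)}$, which by (\ref{shift})
is $\pi_jX\to\pi_jX^{(1)}$. Since $\pi_jX'=0$ for $j>n$, this is bijective for
$j\ge n+2$. For $j=n+1$ it is injective, with image $\ker(\per)$.
\hfill$\Box$\vskip 1em

\section{The Period Obstruction}

We now show that (3) implies (1) in Theorem \ref{B}. We keep the Lie
$n$-algebra $L$, with $n\ge2$ and $V=L_{n-1}$, but assume nothing about its
periods.

\subsection{Periods of a Strict Lie $n$-Group}

In this subsection $\cH$ is \emph{any} strict regular Fr\'echet Lie $n$-group,
with simplicial Lie algebra $\fh$ and Moore complex $\fn$, and
$f\colon\fn\to L$ is an equivalence. Since $\fn_n=0$, the map $f_1$
identifies $\fz_{n-1}$ with $V$.

\begin{thm}\label{necessary}
The map $\exp\colon V\cong\fz_{n-1}\to\cH_{n-1}$ is a homomorphism with
discrete kernel, and this kernel contains $\Pi$.
\end{thm}

The idea is to lift a sphere in $G$ step by step through the Moore complex,
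losing a dimension at each step, until it becomes a loop in $\exp(V)$. To
recognize the resulting element of $V$ as a period, we need an $L$-valued
Maurer--Cartan form on $\cH$. We construct this first, by combining Quillen's
shuffle map with the Thom--Whitney totalization.

Let $A(\Delta^q)$ be the algebra of polynomial forms on $\Delta^q$. Write
$\CE$ for the Chevalley--Eilenberg algebra of continuous cochains. A cochain
with $k$ arguments is said to have {\bf weight} $k$.

\begin{lem}\label{MC}
There are dg algebra maps $F_q\colon C\to A(\Delta^q)\otimes\CE(\fh_q)$,
sending $W$ into positive weights, such that:
\begin{enumerate}
\item for every simplicial operator $\alpha\colon[p]\to[q]$, pulling back
$F_q$ to $\Delta^p$ gives the same result as applying $\alpha^*\colon
\fh_q\to\fh_p$ to the arguments of $F_p$;
\item the weight-one part of $F_q$ sends $y\in\fh_q$ to
$\sum_\tau\pm\,\omega_\tau\,f_1(\tau^*y)$.
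\end{enumerate}
In {\rm(2)}, $\tau$ runs over the faces of $\Delta^q$, $\omega_\tau$ is the
Whitney form with integral $1$ over $\tau$, the sign depends only on
$\dim\tau$, and $f_1$ is extended by zero on degenerate elements.
\end{lem}

\begin{proof}
Let $T$ be the commutative dg algebra of families
$a=(a_q)$, with $a_q\in A(\Delta^q)\otimes\CE(\fh_q)$, that are compatible in
the sense of (1). Its differential is $d+\delta$, where the de Rham part $d$
preserves weight and $\delta$ raises it by one. We want a dg algebra map
$F\colon C\to T$. We are given one, $f^*\colon C\to\CE(\fn)$, and will lift it
along a map $\Phi\colon T\to\CE(\fn)$.

Let $a\in T$ have weight $k$, and let $y_i\in\fn_{q_i}$ for $1\le i\le k$.
Each $y_i$ defines a simplicial map from
$P=\Delta^{q_1}\times\cdots\times\Delta^{q_k}$ to $\fh$, through the $i$th
projection. Evaluating $a$ on these maps gives a piecewise polynomial form on
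$P$. Put
\[ \Phi(a)(y_1,\dots,y_k)=\pm\int_Pa(y_1,\dots,y_k), \]
where the sign is the Koszul sign, as in Lemma \ref{fubini}.

By Stokes' theorem, $\Phi$ takes $d$ to the differential induced by
$\partial$. Cutting $\Delta^{q_i}\times\Delta^{q_j}$ into simplices shows that
it takes $\delta$ to the differential induced by the shuffle bracket.
Finally, $a$ evaluated on a subset of the $y_i$ is pulled back from the
corresponding factors of $P$, so $\Phi$ is multiplicative by Fubini's theorem.

In weight $k$, the map $\Phi$ is a composite of two maps. The first is
integration over simplices. It takes values in the normalized complex of the
cosimplicial space of continuous alternating $k$-linear forms on $\fh_\bullet$.
For any cosimplicial vector space this map is a quasi-isomorphism, with a
right inverse given by Whitney forms \cite{Dup,NA}. The second is the dual of
the iterated shuffle map. By the Eilenberg--Zilber theorem, this is a
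surjective homotopy equivalence on $k$-linear forms. That remains true for
continuous forms, since the inverse and the homotopy are finite sums of
simplicial operators applied to the arguments. The shuffle map is
$S_k$-equivariant, so we may pass to alternating forms. Thus in each weight,
$\Phi$ is onto and its kernel is acyclic for $d$.

We now define $F=\sum_kF^{k}$ on $W$ by induction on the weight $k$. Take
$F^1$ to be the Whitney lift of $f_1$. It is $d$-closed, and it gives (2).
Suppose we have lifted $f^*$ in weights below $k$, so that
\[ E=(d+\delta)F-FQ \]
vanishes on $W$ in those weights. Choose any lift $F^k$ of the weight-$k$
part of $f^*$, and let $E^k$ be the weight-$k$ part of $E|_W$. It takes values
in $\ker\Phi$, since $f^*$ is a dg map. The map $E$ is a derivation along $F$,
and $(d+\delta)E+EQ=0$. By minimality $EQw$ has weight greater than $k$, so
$dE^k=0$. Hence $E^k=dH$ for some $H\colon W\to\ker\Phi$ of weight $k$.
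Replacing $F^k$ by $F^k-H$ kills $E^k$, again by minimality.

An element of $T$ of degree $j$ has weights at most $j$, so the process stops
on each generator.
\end{proof}

A flat $\fh_q$-valued 1-form $\theta$ on a manifold $Y$ is a dg algebra map
from $\CE(\fh_q)$ to the forms on $Y$. Composing it with $F_q$ gives a flat
$L$-valued form $F_q(\theta)$ on $\Delta^q\times Y$.

In the next two lemmas, brackets and flatness refer to the Lie algebra
structure that $\fn_q$ has as an ideal of $\fh_q$. The subspaces $\fz_q$ and
$\fb_q$ are invariant under $\Ad(\cH_q)$, and $\partial$ induces an
isomorphism of Fr\'echet Lie algebras $\fn_{q+1}/\fz_{q+1}\cong\fb_q$.

\begin{lem}\label{central}
For $q\ge1$ we have $[\fz_q,\fn_q]\subseteq\fb_q$.
\end{lem}

\begin{proof}
Let $z\in\fz_q$ and $y\in\fn_q$. By the simplicial identities, the element
$u=[s_0z-s_1z,\,s_0y]$ has $d_iu=0$ for $i>0$, and $d_0u=[z,y]$.
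\end{proof}

Let $t$ be the last coordinate of a cube $I^k$. We call the facet $t=1$ the
{\bf top}, the facet $t=0$ the {\bf bottom}, and the other facets the {\bf
sides}. A form is said to vanish on a facet if its pullback does.

\begin{lem}\label{lift}
Let $\mathfrak i$ be $\fz_q$ or $\fb_q$. Let $\bar\theta$ be a smooth flat
$\fn_q/\mathfrak i$-valued 1-form on $I^k$ that vanishes on the bottom. Then
there is a smooth map $g\colon I^k\to\cH_q$ such that $\theta=g^{-1}dg$ is
$\fn_q$-valued and lifts $\bar\theta$. Moreover, $g=1$ on the bottom and on
each side where $\bar\theta$ vanishes.
\end{lem}

\begin{proof}
Lift $\bar\theta(\partial_t)$ to a function $a\colon I^k\to\fn_q$ using a
continuous linear section. By regularity we can solve $g^{-1}\partial_tg=a$
with $g=1$ on the bottom. Uniqueness of solutions gives $d_ig=1$ for $i>0$,
and $g=1$ on the sides in question.

Let $u$ be one of the other coordinates, and let $y$ be the difference of
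$\theta(\partial_u)$ and $\bar\theta(\partial_u)$ in $\fn_q/\mathfrak i$. Both
forms are flat and their $dt$-components agree, so $\partial_ty+[a,y]=0$.
Thus $\Ad_gy$ is independent of $t$. It vanishes on the bottom, so $y=0$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{necessary}.}
Since $\fb_{n-1}=0$, Lemma \ref{central} shows that $\fz_{n-1}$ is abelian. So
$\exp$ is a smooth homomorphism on this finite-dimensional space. Its kernel
is closed and contains no line, so it is discrete.

Represent a class in $\pi_{n+1}G$ by a smooth map
$\sigma\colon I^{n+1}\to G$ equal to $1$ on the boundary. We construct flat
$\fn_q$-valued forms $\theta_q$ on $I^{n+1-q}$, for $0\le q\le n-1$, such
that:
\begin{itemize}
\item $\theta_q$ vanishes on the bottom and the sides;
\item for $q\le n-2$, the restriction of $\theta_q$ to the top is
$\partial\theta_{q+1}$.
\end{itemize}
To start, lift $\sigma^{-1}d\sigma$, which takes values in $\g=\fn_0/\fb_0$,
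to a form $\theta_0$ by Lemma \ref{lift}. Its restriction to the top is
$\fb_0$-valued.

Suppose we have $\theta_q$, with $q\le n-2$, whose restriction to the top is
$\fb_q$-valued. This restriction is a flat form on $I^{n-q}$ vanishing on the
whole boundary. Using $\fb_q\cong\fn_{q+1}/\fz_{q+1}$, lift it to a form
$\theta'$ with values in $\fn_{q+1}$. The restriction of $\theta'$ to the top
of $I^{n-q}$ is $\fz_{q+1}$-valued. If $q+1=n-1$, put $\theta_{n-1}=\theta'$.

Otherwise the top of $I^{n-q}$ has dimension at least two. Modulo
$\fb_{q+1}$, the restriction of $\theta'$ to it is closed, by Lemma
\ref{central}, and vanishes on its boundary. This boundary is connected, so
the restriction equals $dh$ for a function $h$ with values in
$\fz_{q+1}/\fb_{q+1}$ that vanishes on the boundary. By Lemma \ref{central}
again, $\theta'-d(th)$ is a flat $\fn_{q+1}/\fb_{q+1}$-valued form. It
vanishes on the whole boundary of $I^{n-q}$. Lift it to $\theta_{q+1}$. Then
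$\partial\theta_{q+1}=\partial\theta'$, and $\theta_{q+1}$ is
$\fb_{q+1}$-valued on the top. This completes the construction.

The last form is $\theta_{n-1}=g^{-1}dg$ for a map $g\colon I^2\to\cH_{n-1}$
equal to $1$ on the bottom and the sides. On the top, $g$ is a loop whose
logarithmic derivative $v(u)\,du$ takes values in the abelian Lie algebra
$\fz_{n-1}\cong V$. Therefore
\[ \exp(\gamma)=1,\qquad\text{where }\ \gamma=\int_0^1v(u)\,du . \]

It remains to show that $\gamma=\pm\per[\sigma]$. Consider the flat
$L$-valued forms $x_q=F_q(\theta_q)$ on the polytopes
$P_q=\Delta^q\times I^{n+1-q}$. By Lemma \ref{MC}(1), $x_q$ vanishes on all
facets except possibly two: the product of $\Delta^q$ with the top of the
cube, and (for $q\ge1$) the product of the zeroth face of $\Delta^q$ with the
cube. Moreover, $x_q$ on the first of these agrees with $x_{q+1}$ on the
second. Glue $P_0,\dots,P_{n-1}$ along these facets and triangulate the
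products in the standard way. We get an $(n+1)$-ball $P$ and a simplicial map
$x\colon P\to X$.

On $\partial P$, the form $x$ vanishes except on the facet $\Delta^{n-1}\times
I$ of $P_{n-1}$ lying over the top. There only weight one contributes, since
$I$ is one-dimensional. All proper faces of $v(u)$ vanish, so by Lemma
\ref{MC}(2) the form equals $\pm\,\omega\wedge v(u)\,du$, where $\omega$ is
the volume form of integral $1$. Hence $x$ maps $\partial P$ into $X'$, and
$x|_{\partial P}$ represents $\pm\gamma\in\pi_nX'$.

The $\g$-component of $F_q$ has total degree one, so it too is given by Lemma
\ref{MC}(2). For $q\ge1$, the vertices of an element of $\fn_q$ lie in
$\fb_0$. So the $\g$-component of $x$ vanishes on $P_q$ for $q\ge1$, while on
$P_0$ it is $\sigma^{-1}d\sigma$. Thus $x$ represents $\pm[\sigma]$ in
$\pi_{n+1}(X,X')=\pi_{n+1}G$. By the definition of the connecting
homomorphism, $\per[\sigma]=\pm\gamma$.
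\hfill$\Box$\vskip 1em

This completes the proof of Theorem \ref{B}.

\subsection{Crossed Complexes}\label{crossed}

There is a narrower notion of strictness, corresponding to strict globular
$n$-groups. A {\bf crossed complex} of length $n$ is a complex of groups
\[ C_{n-1}\to\cdots\to C_1\to C_0 \]
with compatible actions of $C_0$, such that $C_1\to C_0$ is a crossed module
and, for $j\ge2$, the group $C_j$ is abelian and $\partial C_1$ acts trivially
on it. For a crossed complex of Lie groups, the Lie algebras $\fc_j$ form a dg
Lie algebra $\fc$ in which brackets of two elements of positive degree vanish.

\begin{prop}
Let $n\ge3$ and let $G$ be compact. If $L$ is equivalent to the Lie algebra of
a crossed complex of regular Fr\'echet Lie groups of length $n$, then
$\Pi=0$. In particular, the fivebrane Lie 6-algebra does not come from such a
crossed complex.
\end{prop}

\begin{proof}
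Since $n-1\ge2$, the action of $\fc_0$ on $\fc_{n-1}$ factors through
$\g=\fc_0/\partial\fc_1$. We claim that it integrates to $G$. A smooth path in
$C_0$ starting at $1$ determines a path in $G$ through its logarithmic
derivative. This assignment is multiplicative, and every smooth path in $G$
starting at $1$ arises. Suppose the path in $G$ is a loop. Lift a
null-homotopy of it as in Lemma \ref{lift}. This shows that the endpoint of
the path in $C_0$ can be joined to $1$ by paths with logarithmic derivative in
$\partial\fc_1$, so it acts trivially on $\fc_{n-1}$. Thus $G$ acts on
$\fc_{n-1}$. The action is smooth, since paths can be lifted in smooth
families.

Average a continuous projection of $\fc_{n-1}$ onto its cycles $V$ over the
compact group $G$. The result is $\g$-equivariant. Together with
$\fc_0\to\g$, it gives a homomorphism of dg Lie algebras
$\fc\to\g\ltimes V$, with $V$ in degree $n-1$. Composing with an inverse
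$L\to\fc$ of the given equivalence, we get an $L_\infty$-morphism
$L\to\g\ltimes V$ whose linear term is bijective in degrees $0$ and $n-1$. The
period map of $\g\ltimes V$ is zero, because its projection to $\g$ has a
section. By naturality, so is that of $L$.
\end{proof}

\section{Conclusions}

Every $L_\infty$-algebra of finite type comes from a simplicial Lie group, and
a finite-dimensional Lie $n$-algebra comes from a strict Lie $n$-group exactly
when its periods are discrete. So strictness imposes no condition beyond the
one Henriques found for weak $n$-groups.

What it does cost is finite-dimensionality. If the Lie algebra $\fn$ of a
strict Lie $n$-group is finite-dimensional, Levi's theorem lifts a Levi
subalgebra of $\g$ to $\fn_0$. The corresponding subgroup carries all of
$\pi_{n+1}G$, so the periods vanish by naturality. Whenever $\Pi\ne0$, one
must therefore choose between finite-dimensional weak models, such as those of
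\cite{RW}, and infinite-dimensional strict ones.

Two questions remain. First, our construction uses derivations, so it is not
functorial in $L$, although the classifying space $\sint L$ is. It would be
useful to have a strict model on which all $L_\infty$-morphisms induce
homomorphisms. Second, when $L$ has infinitely many nonzero terms our groups
are Fr\'echet, and we do not know whether they can always be taken to be
Banach.

\end{document}
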